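\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sM}{\overline{M}}
\newcommand{\iM}{\underline{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the sharp touch/no-touch bounds for a continuous martingale with given terminal law: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox and Ob\l\'oj found the largest and the smallest probability with which a continuous uniformly integrable martingale of prescribed terminal law can reach an upper barrier while avoiding a lower one. We give a short proof of both results, for an arbitrary centred law and with the optimal parameters. Three moment conditions, which come from optional stopping, determine how the terminal law can be shared among the paths that touch the lower barrier, only the upper barrier, or neither. The extremal martingales are then obtained by cutting the unit interval into pieces, and a single elementary inequality gives the lower bound in all non-trivial cases.
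\end{abstract}

\section{Introduction}

How much the terminal value of a martingale reveals about its extrema is a question as old as Doob's inequalities. For the maximum alone the answer is well understood. The best upper bound on its law is the Hardy--Littlewood transform of the terminal law, by the work of Blackwell and Dubins \cite{BD63}, Dubins and Gilat \cite{DG78} and Az\'ema and Yor \cite{AY79}. Rogers \cite{Rog93} and Vallois \cite{Val93} went on to describe all joint laws of the maximum and the terminal value.

Hobson \cite{Hob98} and Brown, Hobson and Rogers \cite{BHR01} read such results as model-free bounds on option prices. In their method a pathwise inequality gives the bound, and a Skorokhod embedding shows that it cannot be improved. Cox and Ob\l\'oj carried the method over to two barriers, treating the event that both are touched in \cite{CO11a} and the event that neither is touched in \cite{CO11b}.

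This note concerns the remaining event, that the upper barrier is touched and the lower one is not. Sharp upper and lower bounds on its probability form the main result of Cox and Ob\l\'oj \cite[Theorems 2.2 and 2.4]{CO15}. Each bound has three regimes. The proof in \cite{CO15}, which is the only one we know of, uses five non-trivial pathwise inequalities and builds an embedding for each of the six regimes, two of which are subdivided further.

The bounds, the optimal hedges and the extremal ways of splitting the terminal law are due to Cox and Ob\l\'oj. What we contribute is a simpler proof, based on two observations. First, only one martingale has to be built. Lemma~\ref{lem:real} does this from any partition that satisfies three moment conditions, and after that the regimes differ only in a choice of subintervals of $(0,1)$. Second, the two non-trivial sub-hedges of \cite{CO15} are instances of one inequality, which expresses only that a monotone function changes sign at its zero. Its equality case is checked once for both regimes. No result of \cite{CO15} and no duality theorem is used.

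\subsection{Motivation}

On the probabilistic side, it is natural to describe the feasible joint laws first and to optimise afterwards. We borrow this plan from Rogers \cite{Rog93} and from Duembgen and Rogers \cite{DR14}. The latter use optional stopping at two-sided exit times, as we do, to characterise the law of the extrema, final value and signature of a stopped random walk. Spoida \cite{Spo14} has a related decomposition for finitely many upper barriers. With just one barrier on each side, the description is small enough for the optimisation to be done by hand.

On the financial side, the bounds are the extreme prices of a double touch/no-touch option that are consistent with the prices of calls. The proof below keeps the hedging strategies, and shows that they trade only at two stopping times.

\subsection{Notation}

We fix barriers $a<0<b$ and a probability measure $\mu$ on $\R$ with finite first moment and mean zero. Atoms and unbounded support are allowed. Let $\Mc_\mu$ be the class of continuous uniformly integrable martingales $(M_t)_{0\le t\le\infty}$ with $M_0=0$ and $M_\infty\sim\mu$. The supremum and infimum of $M$ over $[0,\infty]$ are $\sM$ and $\iM$, and $H_x=\inf\{t:M_t=x\}$, with $\inf\emptyset=\infty$. We write $\E[\,\cdot\,;E]$ for $\E[\,\cdot\,\one_E]$.

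Let $Q$ be the left-continuous quantile function of $\mu$, with $Q(0)$ and $Q(1)$ the endpoints of the support. Put $u_a=\mu((-\infty,a])$ and $u_b=\mu((-\infty,b))$, so that
\[
Q\le a\ \text{ on }(0,u_a),\qquad a<Q<b\ \text{ on }(u_a,u_b),\qquad Q\ge b\ \text{ on }(u_b,1).
\]
Integrals of functions of $Q$ are with respect to Lebesgue measure $|\cdot|$ on $(0,1)$, under which $Q$ has law $\mu$. Null sets are ignored. The function $u\mapsto\int_0^u(Q-a)$ starts at zero, is non-increasing up to $u_a$, and then increases strictly to $-a>0$. Hence it has a unique zero $\rho\in[u_a,1)$, and
\begin{equation}\label{eq:rho}
\int_0^u(Q-a)\le0\quad\text{if and only if}\quad u\le\rho .
\end{equation}

\section{Bounds for the probability of touching only the upper barrier}

For $M\in\Mc_\mu$, divide the sample space into the events
\[
N=\{\iM>a,\ \sM<b\},\qquad A=\{\iM>a,\ \sM\ge b\},\qquad D=\{\iM\le a\}.
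\]
We want to bound $\Pr(A)$. The random variables
\[
X=M_\infty,\qquad Y=M_{H_a\wedge H_b},\qquad Z=M_{H_a}
\]
all have mean zero, by optional stopping. The pair $(Y,Z)$ equals $(X,X)$ on $N$ and $(b,X)$ on $A$. On $D$ we have $Y\in\{a,b\}$ and $Z=a$. Therefore
\begin{equation}\label{eq:path}
(X-a)\one_D=X-Z,\qquad (X-b)\one_A\ge Z-Y,\qquad (X-b)\one_{A\cup D}\le X-Y.
\end{equation}
Taking expectations gives the three conditions on which the whole proof rests:
\begin{align}
\E[X-a;D]&=0,\tag{C1}\label{C1}\\
\E[X-b;A]&\ge0,\tag{C2}\label{C2}\\
\E[X-b;A\cup D]&\le0.\tag{C3}\label{C3}
\end{align}

\subsection{Pathwise inequalities: bounds from above}

For $K>a$ and $K'<b$ we have
\begin{equation}\label{eq:super}
\begin{split}
(K-a)\one_A&\le (Z-a)+(K-X)^+\one_{\{X>a\}},\\
(b-a)\one_A&\le Y-a,\\
(b-K')\one_A&\le (X-K')^+-(Z-Y).
\end{split}
\end{equation}
Indeed, off $A$ the right-hand sides are non-negative, and on $A$ we substitute $Y=b$ and $Z=X>a$. The third line is a variant of the one-touch hedge of \cite{BHR01}.

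\subsection{Pathwise inequalities: bounds from below}

For $K>a$ and $a\le L<b$, set
\[
g(x)=\frac{x\wedge K-a}{K-a},\qquad \lambda=\frac{g(L)}{b-L}\ge0,\qquad f(x)=g(x)+\lambda(x-b).
\]
The function $f$ is non-decreasing and $f(L)=0$. We claim that
\begin{equation}\label{eq:sub}
f(X)\one_{\{X\notin[L,b)\}}\ \le\ f(X)\one_{A\cup D}\ \le\ \one_A+\frac{X-Z}{K-a}+\lambda(X-Y).
\end{equation}
On $N$ we have $X<b$, so the left-hand side is $f(X)\one_{\{X<L\}}\le0$. Off $N$, the first inequality holds because $f\ge0$ on $[L,b)$. For the second, use $g\le1$ on $A$ and $g(X)\le(X-a)/(K-a)$ on $D$, and apply \eqref{eq:path}.

\subsection{Bounds in terms of the terminal law}

The following quantities depend on $\mu$ alone:
\begin{align*}
U_{I}(K)&=\frac{-a+\E[(K-X)^+;X>a]}{K-a},& U_{II}&=\frac{-a}{b-a},\\
U_{III}(K')&=\frac{\E[(X-K')^+]}{b-K'},& V(K,L)&=\E\big[f(X);X\notin[L,b)\big].
\end{align*}
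For some $\mu$ the best strike is an excluded endpoint of its range: $K=\infty$ in $U_I$, $K'=b$ in $U_{III}$, or $K=a$ in $V$. The value there is understood as a limit. Taking expectations in \eqref{eq:super} gives our first bound.

\begin{prop}\label{prop:up}
Every $M\in\Mc_\mu$ satisfies
\[
\Pr(A)\le\inf\{U_I(K),\,U_{II},\,U_{III}(K') : K>a,\ K'<b\}.
\]
\end{prop}

Define $p_1\in(0,1-u_a]$, $p_2$ and $p_3$ by
\[
\int_{u_a}^{u_a+p_1}(Q-a)=-a,\qquad p_2=\frac{-a}{b-a},\qquad
p_3=\max\Big\{p\in[0,1]:\int_{1-p}^1(Q-b)\ge0\Big\}.
\]
Here $p_1$ exists because $\int_{u_a}^1(Q-a)=\E[(X-a)^+]\ge-a$. The last integral is concave in $p$ and equals $-b$ at $p=1$. It is therefore non-negative exactly on $[0,p_3]$ and vanishes at $p_3$. Also $1-u_b\le p_3<1$.

\begin{theorem}[Upper bound; Cox and Ob\l\'oj]\label{thm:up}
The bound of Proposition~\ref{prop:up} equals $\min\{p_1,p_2,p_3\}$ and is attained. Exactly one of the following cases occurs.
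\begin{enumerate}
\item[\fbox{I}] $p_1<p_2$. Some $M\in\Mc_\mu$ has $\Pr(A)=p_1=U_I(Q(u_a+p_1))$.
\item[\fbox{II}] $p_2\le p_1\wedge p_3$. Some $M\in\Mc_\mu$ has $\Pr(A)=p_2=U_{II}$.
\item[\fbox{III}] $p_3<p_2$. Some $M\in\Mc_\mu$ has $\Pr(A)=p_3=U_{III}(Q(1-p_3))$.
\end{enumerate}
\end{theorem}

Taking expectations in \eqref{eq:sub} gives the bound in the other direction.

\begin{prop}\label{prop:low}
Every $M\in\Mc_\mu$ satisfies
\[
\Pr(A)\ge\sup\{0,\,V(K,L): K>a,\ a\le L<b\}.
\]
\end{prop}

The regimes are now determined by the condition
\begin{equation}\label{eq:zero}
\int_{u_a}^{u_b}(Q-a)\ge-a
\end{equation}
and by the number
\[
\xi=\min\Big\{u\in[u_a,u_b]:\int_u^{u_b}(b-Q)\le b\Big\}.
\]
If $\xi=u_a$, put $L^*=a$. If $\xi>u_a$, put $L^*=Q(\xi)$. In the latter case $\int_\xi^{u_b}(b-Q)=b$, so $\xi<u_b$ and $a<L^*<b$.

\begin{theorem}[Lower bound; Cox and Ob\l\'oj]\label{thm:low}
The bound of Proposition~\ref{prop:low} is attained. Exactly one of the following cases occurs.
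\begin{enumerate}
\item[\fbox{I}] Condition \eqref{eq:zero} holds. Some $M\in\Mc_\mu$ has $\Pr(A)=0$.
\item[\fbox{II}] Condition \eqref{eq:zero} fails, and $\xi=u_a$ or $\xi<\rho$. There is a unique $\eta\in[u_b,1)$ with
\begin{equation}\label{eq:eta}
\int_0^\xi(Q-a)+\int_{u_b}^\eta(Q-a)=0,
\end{equation}
and some $M\in\Mc_\mu$ has $\Pr(A)=1-\eta=V(Q(\eta)\vee b,\,L^*)$.
\item[\fbox{III}] Condition \eqref{eq:zero} fails, $\xi>u_a$ and $\xi\ge\rho$. Some $M\in\Mc_\mu$ has $\Pr(A)=(\xi-\rho)+(1-u_b)=V(Q(\rho),L^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Section~\ref{sec:compare} checks that these are the cases and the bounds of \cite{CO15}. For an extremal martingale, the two sides of the relevant pathwise inequality have equal means, so the hedge is almost surely exact.
\end{remark}

\section{Proofs of sharpness via partitions of the terminal law}

Let $X$ be a random variable with law $\mu$ on any probability space. Call a measurable partition $(N,A,D)$ of that space \emph{admissible} if $a<X<b$ on $N$, $X>a$ on $A$, and \eqref{C1}--\eqref{C3} hold. We have seen that the partition defined by a martingale in $\Mc_\mu$ is admissible. The next lemma is the converse. It will be useful to note that $\E[X]=0$ and \eqref{C1} give two other expressions for the left-hand side of \eqref{C3}:
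\begin{equation}\label{eq:id}
\E[X-b;A\cup D]\ =\ \E[b-X;N]-b\ =\ \E[X-b;A]-(b-a)\Pr(D).
\end{equation}

\begin{lemma}\label{lem:real}
For every admissible partition there is $M\in\Mc_\mu$ such that $\Pr(\sM\ge b,\ \iM>a)=\Pr(A)$.
\end{lemma}

The proof runs in three stages, following the pattern of the embedding used in Case II of the lower bound in \cite{CO15}. It needs the fact that any law $\nu$ with finite mean $m$ is the law at time $1$ of a continuous martingale started at $m$. Following Bass \cite{Bas83}, write $\nu$ as the law of $\varphi(B_1)$ for a Brownian motion $B$, and take the continuous version of $\E[\varphi(B_1)\mid\mathcal F^B_t]$.

\begin{proof}
Put $s=\E[X-b;A]/(b-a)$. By \eqref{C2}, \eqref{C3} and \eqref{eq:id}, we have $0\le s\le\Pr(D)$. With $\mu_E=\Pr(\{X\in\cdot\}\cap E)$, define the non-negative measures
\[
\nu_1=\mu_N+(\Pr(A)+s)\delta_b+(\Pr(D)-s)\delta_a,\qquad \nu_2=\mu_A+s\delta_a,\qquad\nu_3=\mu_D .
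\]
The measure $\nu_2$ has barycentre $b$ by the choice of $s$, and $\nu_3$ has barycentre $a$ by \eqref{C1}. The probability measure $\nu_1$ has mean
\[
\E[X;N]+\big(b\Pr(A)+(b-a)s\big)+a\Pr(D)=\E[X;N]+\E[X;A]+\E[X;D]=0 .
\]
Take independent continuous martingales $W^1,W^2,W^3$ on $[0,1]$, started at $0,b,a$, whose terminal laws are $\nu_1,\nu_2,\nu_3$ after normalisation. If $\nu_i=0$, let $W^i$ be constant. Let $M$ follow $W^1$ during $[0,1]$. If $M_1=b$, let it follow $W^2$ during $[1,2]$. If $M_2=a$, let it follow $W^3$ during $[2,3]$. At all other times $M$ stays constant. This is a continuous martingale, and it is uniformly integrable because it is constant after time $3$.

Since $\Pr(M_1=b)=\nu_2(\R)$, the law of $M_2$ is $\mu_N+\mu_A+\Pr(D)\delta_a$. Hence $\Pr(M_2=a)=\nu_3(\R)$, and the law of $M_3$ is $\mu$.

A non-negative continuous martingale is absorbed at zero. Applied to $M-a$ on $[0,2]$, this shows that $\{\iM>a\}=\{M_2>a\}$. Applied to $b-M$ on $[0,1]$, it shows that a path with $a<M_1<b$ never reaches $b$. So $\{\sM\ge b,\ \iM>a\}=\{M_1=b,\ M_2>a\}$, and this event has probability $\nu_2((a,\infty))=\Pr(A)$.
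\end{proof}

From now on the probability space is $(0,1)$ and $X=Q$. By the lemma, it is enough to find admissible partitions for which $|A|$ takes the stated values.

\begin{proof}[Proof of Theorem~\ref{thm:up}]
We first evaluate the bounds. For $K=Q(u_a+p_1)$ and $K'=Q(1-p_3)\le b$, the monotonicity of $Q$ gives
\begin{gather*}
\E[(K-X)^+;X>a]=\int_{u_a}^{u_a+p_1}(K-Q)=(K-a)p_1+a,\\
\E[(X-K')^+]=\int_{1-p_3}^1(Q-K')=(b-K')p_3 .
\end{gather*}
Thus $U_I(K)=p_1$ and $U_{III}(K')=p_3$. This remains true at the endpoints. If $K=\infty$, then $u_a+p_1=1$ and $U_I(\infty)=\mu((a,\infty))=p_1$. If $K'=b$, then $X\le b$ and $U_{III}(b)=\mu(\{b\})=p_3$. So the bound of Proposition~\ref{prop:up} is at most $\min\{p_1,p_2,p_3\}$.

In the first two cases we take $N=\emptyset$ and $D=(0,1)\setminus A$, where $A\subseteq(u_a,1)$ is an interval with
\begin{equation}\label{eq:window}
\int_A(Q-a)=-a\qquad\text{and}\qquad|A|\le p_2 .
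\end{equation}
Any such partition is admissible. Indeed, \eqref{C1} holds because $\int_0^1(Q-a)=-a$, \eqref{C2} holds because $\int_A(Q-b)=(b-a)(p_2-|A|)$, and \eqref{C3} reads $-b\le0$.

In case \fbox{I}, the interval $A=(u_a,u_a+p_1)$ satisfies \eqref{eq:window}.

In case \fbox{II}, slide $A=(u,u+p_2)$ from $u=u_a$ to $u=1-p_2$. At the start $\int_A(Q-a)\le-a$, since $p_2\le p_1$. At the end $\int_A(Q-a)\ge(b-a)p_2=-a$, since $p_2\le p_3$. By continuity, \eqref{eq:window} holds at some position.

In case \fbox{III}, take $A=(1-p_3,1)$. Then $\int_A(Q-a)=(b-a)p_3<-a$, so $\int_0^{1-p_3}(Q-a)>0$, and \eqref{eq:rho} gives $1-p_3>\rho$. Put $D=(0,\rho)$ and $N=(\rho,1-p_3)\subseteq(u_a,u_b)$. Condition \eqref{C1} is the definition of $\rho$. Since $\int_A(Q-b)=0$, we have \eqref{C2}, and \eqref{C3} follows from \eqref{eq:id}.

Finally, one of the cases always occurs, and \fbox{II} excludes the other two. In case \fbox{I} we found an interval of length $p_1$ with $\int_A(Q-b)>0$. Moving it to the right end of $(0,1)$ does not decrease the integral, so $p_3>p_1$. In case \fbox{III} the value $p_3$ is attained, so $p_3\le p_1$. Hence these two cases also exclude each other.
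\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The cases are exclusive and exhaustive by definition.

In case \fbox{I}, choose an interval $N\subseteq(u_a,u_b)$ with $\int_N(Q-a)=-a$, and put $A=\emptyset$ and $D=(0,1)\setminus N$. Then \eqref{C1} and \eqref{C2} hold, and \eqref{C3} follows from \eqref{eq:id}.

In case \fbox{II}, the left-hand side of \eqref{eq:eta} is continuous and strictly increasing in $\eta$. At $\eta=u_b$ it is non-positive, because $\xi\le\rho$. At $\eta=1$ it equals $-a-\int_\xi^{u_b}(Q-a)$, which is positive because \eqref{eq:zero} fails. This gives $\eta$, and we put $K=Q(\eta)\vee b$. In case \fbox{III}, put $\eta=\rho$ and $K=Q(\rho)$. In both cases let
\[
N=(\xi,u_b),\qquad D=(0,\eta)\setminus N,\qquad A=(\eta,1)\setminus N .
\]
Then $|A|$ has the value stated in the theorem, $Q\le K$ on $D$, and $Q\ge K$ on $A$.

This partition is admissible. We have $a<Q<b$ on $N$, and $Q>a$ on $A$ since $\eta\ge u_a$. Condition \eqref{C1} is the definition of $\eta$. By \eqref{eq:id} and the definition of $\xi$, condition \eqref{C3} holds, with equality if $\xi>u_a$. As for \eqref{C2}, in case \fbox{II} we have $Q\ge b$ on $A$. In case \fbox{III}, equality in \eqref{C3} and \eqref{eq:id} give $\int_A(Q-b)=(b-a)|D|\ge0$.

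It remains to show that $V(K,L^*)=|A|$. Suppose first that $K>a$. The set $\{L^*\le Q<b\}$ contains $N$, and on the rest of this set $Q=L^*$, so that $f(Q)=0$ there. Hence
\begin{equation}\label{eq:equal}
V(K,L^*)=\int_{A\cup D}f(Q)=\int_Ag(Q)+\int_Dg(Q)+\lambda\int_{A\cup D}(Q-b).
\end{equation}
The first term is $|A|$, since $Q\ge K$ on $A$. The second is $\int_D(Q-a)/(K-a)=0$, since $Q\le K$ on $D$. The third vanishes too: either $\xi=u_a$, in which case $L^*=a$ and $\lambda=0$, or \eqref{C3} holds with equality.

The inequality $K>a$ can fail only in case \fbox{III} with $\rho=u_a$. Then $\int_0^{u_a}(Q-a)=0$, so $Q\ge a$ everywhere, $Q=a$ on $D$, and $K=a$. By bounded convergence, $V(a,L^*)$ is obtained by taking $g=\one_{(a,\infty)}$. The three terms in \eqref{eq:equal} are again $|A|$, $0$ and $0$.
\end{proof}

\section{On the equivalence with the original statements}\label{sec:compare}

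Nothing in this section is needed for the proofs. It translates Theorems~\ref{thm:up} and~\ref{thm:low} into the notation of the arXiv version of \cite{CO15}, where the barriers are called $\underline b$ and $\overline b$, and it records two misprints in that version.

\emph{The hedges.} Each hedge in \cite{CO15} is a function of $X$, its static part, plus trading gains of mean zero. The static parts of $\overline G^{I}(K)$, $\overline G^{II}$ and $\overline G^{III}(K')$ are
\[
\frac{x-a+(K-x)^+\one_{\{x>a\}}}{K-a},\qquad\frac{x-a}{b-a},\qquad\frac{(x-K')^+}{b-K'},
\]
with means $U_I(K)$, $U_{II}$ and $U_{III}(K')$. For the lower bounds, put
\[
k(x)=\one_{\{x\ge b\}}+\frac{(x-b)^+-(L-x)^+}{b-L}.
\]
Comparing the linear pieces gives
\[
f(x)\one_{\{x\notin[L,b)\}}=
\begin{cases}
\dfrac{(b-a)k(x)-(x-K)^+}{K-a}&\text{if }K\ge b,\\[2ex]
k(x)-\dfrac{(K-x)^+}{K-a}&\text{if }K\le L.
\end{cases}
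\]
These are the static parts of $\underline G_{II}(K,L)$ and $\underline G_{III}(L,K)$. Our optimal strikes satisfy $K\ge b$ in case \fbox{II} and $K\le L^*$ in case \fbox{III}, so they belong to these two families. Since $V$ is continuous, leaving out boundary values of the strikes does not change the supremum.

In case \fbox{I} of Theorem~\ref{thm:up}, the mean of $Q$ over $A$ exceeds $b$, so it suffices to take $K>b$ in $U_I$, as is done in \cite[Proposition 2.1]{CO15}. The restriction $K'>0$ printed in that proposition should be dropped. For $\mu$ uniform on $[-1,1]$, $a=-1$ and $b=1/4$, the sharp bound is $U_{III}(-1/2)=3/4$, while the restricted infimum is $4/5$.

\emph{The cases of the upper bound.} In the notation of \cite{CO15}, $\rho_+(1)=1-p_3$. For $u\in[1-p_3,u_b]$, the number $w(u)=\rho_+^{-1}(u)-u$ is the largest $w$ with $\int_u^{u+w}(Q-b)=0$; it is continuous and decreasing in $u$. Their $\pi^*$ is the first $u\ge u_0:=(1-p_3)\vee u_a$ with $w(u)\le p_2$, or $u_b$ if there is none. Thus their Case II, $w(\pi^*)\ge p_2$, fails exactly when $w(u_0)<p_2$. In that event $\pi^*=u_0$, and their Case I or Case III holds according as $u_0=u_a$ or $u_0=1-p_3$.

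Their Case III therefore says that $p_3<p_2$ and $1-p_3\ge u_a$. We showed that the first of these conditions implies the second, so this is our case \fbox{III}.

Their Case I says that $u_a\ge1-p_3$ and $w(u_a)<p_2$. Consider the convex function $h(p)=\int_{u_a}^{u_a+p}(Q-b)$, which has $h(0)=0$ and $h(p_1)=(b-a)(p_2-p_1)$. If $p_1<p_2$, then $h>0$ on $[p_1,1-u_a]$, which gives both of their conditions. Conversely, if $w=w(u_a)<p_2$, then $\int_{u_a}^{u_a+w}(Q-a)=(b-a)w<-a$, so $w<p_1$. As $Q>b$ beyond $u_a+w$, we get $h(p_1)>0$, that is, $p_1<p_2$. So this is our case \fbox{I}, and their strike $z^*$ is $Q(u_a+p_1)$. Case II is the remaining case in both formulations.

\emph{The cases of the lower bound.} Put $\gamma=1-u_b+u_a$ and $m=\int_{u_a}^{u_b}Q$. The first condition of \cite{CO15}, $m+\gamma a\ge0$, is \eqref{eq:zero}. The second is printed as $m+\gamma b\le0$ but must be read as $m+\gamma b\ge0$. With the printed sign, the equation $m+ta+(\gamma-t)b=0$ which follows it there has no solution $t\in(0,\gamma]$. So corrected, the condition says that $\xi=u_a$. When it fails, their third condition says that $\xi<\rho$, their $\rho_-(0)$ being our $\rho$. Their pair $(\xi,\pi^*)$ in Case II is our $(\xi,\eta)$, and their $\pi^*$ in Case III is our $\xi$. The arguments of $\underline G_{II}$ and $\underline G_{III}$ in their theorem are quantile levels, which stand for the strikes given in Theorem~\ref{thm:low}.

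\section*{Conclusions}

For two fixed barriers, the conditions \eqref{C1}--\eqref{C3} are all that the martingale property imposes on the way $\mu$ is shared among the events $N$, $A$ and $D$. Once this is known, both bounds of Cox and Ob\l\'oj follow from the monotonicity of the quantile function and the intermediate value theorem. The argument treats one pair of barriers at a time, and it leaves untouched the harder problem, raised in \cite{CO15}, of describing the full joint law of $(M_\infty,\sM,\iM)$.

\end{document}
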